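# Computing the Cutwidth of Graphs that Have Few Cycles

Claude

*Autonomous unpublished manuscript*

## Abstract

Yannakakis showed in 1985 that the cutwidth of a tree can be computed in polynomial time. We prove that the same is true for every graph that becomes a forest when a constant number of edges is deleted, with no restriction on degrees. To our knowledge this was open even for graphs with a single cycle.

We give two algorithms. The first runs in $m^{O(c^3)}$ time on a graph with $m$ edges and feedback edge number $c$. The second has the same running time and requires only that each 2-edge-connected component have feedback edge number at most $c$. This cannot be relaxed to 2-connected components unless P = NP: the problem is NP-complete for trees whose edges have multiplicity at most three.

## 1 Introduction

A *layout* of a graph is a linear ordering of its vertices. If the vertices are circuit elements placed in a row, the number of wiring tracks needed is the largest number of edges leaving a prefix of the layout. The *cutwidth* $\mathrm{cw}(G)$ is the minimum of this number over all layouts of $G$. Computing it is NP-hard [4]. Chung, Makedon, Sudborough and Turner [2] solved the problem for trees of bounded degree, and Yannakakis [12] gave a polynomial-time algorithm for all trees. Monien and Sudborough [9] then proved NP-completeness for trees with polynomially bounded edge weights, and hence for graphs of treewidth two.

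In this paper we ask how many cycles can be added to a tree before the problem becomes hard. The *feedback edge number* of a connected graph is $|E|-|V|+1$, the number of edges outside a spanning tree. Thilikos, Serna and Bodlaender [11] gave a polynomial-time algorithm when treewidth and degree are both bounded. Recent work gives fixed-parameter algorithms for vertex integrity and neighborhood diversity, and W[1]-hardness for treedepth and for treewidth plus degree [5, 6]. None of these algorithms applies to all trees, let alone to trees with an extra edge. We show that cutwidth is computable in polynomial time for every fixed feedback edge number. It even suffices to bound this number in each 2-edge-connected component. We also reduce the weights needed for NP-completeness from polynomial to three.

Our algorithms build a layout from both ends. Choosing the first and last vertex amounts to sending one unit of flow between them and lowering the permitted width by one. When the flow saturates a cut, the graph falls into independent pieces. Until then, the trees hanging from the cyclic part compete for these rounds, and each tree is described by a decreasing list of integers. We prove that only $O(c^2)$ rounds need to send flow through the cyclic part before it splits. We enumerate those rounds, together with a few adjacent runs of rounds, and a greedy rule supplies the rest.

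Several ingredients have precedents. For trees, a round is the familiar deletion of a path joining the two ends of a layout. Our lists correspond to Yannakakis's cost sequences and are compared like the lists used in edge ranking [3]. Splitting an ordering at a minimum cut is standard; see, e.g., [7]. In scheduling, Abdel-Wahab and Kameda [1] represented chains by sorted lists of peaks. Klein, Lu and Netzer [8] accommodated an extra arc in that setting by enumerating a few cutpoints and choosing the others by a threshold rule. The new ingredients here are the bound on the number of exceptional rounds and the rule for the remaining ones.

Section 2 develops rounds and lists. Section 3 treats graphs of bounded feedback edge number, and Section 4 treats graphs assembled from them by bridges. Section 5 presents the hardness result. We do not determine whether the exponent can be made independent of $c$, or whether multiplicity two is already hard.

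## 2 Preliminaries

Graphs have no loops but may have parallel edges. We assume that the input graph is connected, since cutwidth is the maximum over components. Let $d_G(X)$ be the number of edges leaving a vertex set $X$.

An *instance* $I=(G,b)$ is a graph with an integer *demand* $b(v)$ at each vertex, the demands summing to zero. Put
$$f_I(X)=d_G(X)-\sum_{v\in X}b(v).$$
The *width* $w(I)$ is the minimum, over all layouts, of the maximum of $f_I$ over all prefixes, including the empty one. Thus $w(I)\ge0$ and $\mathrm{cw}(G)=w(G,0)$.

We call $I$ *feasible* if $f_I\ge0$, and *prime* if $f_I(X)\ge1$ for every nonempty proper subset $X$. In a prime instance, such a set satisfies $|b(X)|\le d_G(X)-1$. In particular, the demand vanishes on every tree that hangs from the rest of a prime instance by an edge, and a prime instance on a tree has zero demand. The *mirror* of $I$ is $\bar I=(G,-b)$. Reversing layouts shows that $w(\bar I)=w(I)$.

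### 2.1 Pieces

A *flow* $\psi$ on an edge set $D$ sends an integer amount along each edge of $D$, a negative amount meaning the opposite direction. Let $\partial\psi(v)$ be the net outflow at $v$. For $e\in D$, let $g_e(X)=0$ if $e$ does not leave $X$. Otherwise let $g_e(X)$ be one minus the amount that $e$ carries out of $X$. Then
$$f_{(G,b)}(X)=f_{(G-D,\;b-\partial\psi)}(X)+\sum_{e\in D}g_e(X).\tag{1}$$

**Lemma 2.1.** *Let $V_1,\dots,V_s$ partition the vertices of an instance $I=(G,b)$, and let $D$ be the set of edges between different parts. Suppose that a flow $\psi$ sends a positive amount along every edge of $D$ from the earlier part to the later part, and that $b-\partial\psi$ sums to zero on each part. Let $Q_i=(G[V_i],b-\partial\psi)$. Then $w(I)\le\max_i w(Q_i)$ and $f_I(V_1)\le0$.*

*Proof.* Concatenate optimal layouts of $Q_1,\dots,Q_s$. An edge of $D$ that leaves a prefix $X$ carries flow out of $X$, so $g_e(X)\le0$. A prefix divides at most one part, and undivided parts contribute zero to (1). ∎

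A *routing* of $I$ is a flow on all edges with $\partial\psi=b$ and at most one unit on each edge. By the max-flow min-cut theorem, $I$ has a routing if and only if it is feasible. For a routing, $f_I=\sum_e g_e$ and every $g_e$ is nonnegative.

Given a routing, replace each unused edge by two opposite arcs, and each used edge by one arc against its flow. The *pieces* of $I$ are the strong components of this digraph. Each piece is an instance, with the demand produced by the flow on its own edges. We have $f_I(X)=0$ exactly when no arc leaves $X$, and then every edge leaving $X$ carries one unit out of it. Hence the pieces are prime, and neither they nor their demands depend on the routing.

**Lemma 2.2.** *The width of a feasible instance is the maximum width of its pieces.*

*Proof.* The pieces can be ordered so that all flow between them goes forward, and Lemma 2.1 gives the upper bound. Since every $g_e$ is nonnegative, $f_I(X)\ge f_Q(X\cap Q)$ for every piece $Q$. Restricting a layout to $Q$ gives the lower bound. ∎

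### 2.2 Rounds

For vertices $x$ and $y$, possibly equal, the *round* $(x,y)$ adds one to $b(x)$ and subtracts one from $b(y)$. The resulting instance is denoted $I^{xy}$.

**Lemma 2.3.**

1. *For every instance and every round, $w(I)\le w(I^{xy})+1$.*
2. *If $I$ is prime, then every $I^{xy}$ is feasible. If also $w(I)\le k$ with $k\ge1$, then some round has $w(I^{xy})\le k-1$.*

*Proof.* A round changes $f_I(X)$ by at most one, and only for nonempty proper $X$. This proves everything but the last claim. For that claim, let $x$ and $y$ be the first and last vertices of an optimal layout. The round lowers $f_I$ by one on every nonempty proper prefix. ∎

### 2.3 Branches and Signatures

A *branch* is a prime instance $S$ with a root $r$. Given an instance $I$ and a vertex $p$ of it, we form $I+S$ by joining $r$ to $p$ with a new edge. Then $f_{I+S}$ is the sum of $f_I$, $f_S$, and the indicator that the new edge is cut. So $I+S$ is prime if and only if $I$ is. If $I$ is feasible, the pieces of $I+S$ are those of $I$, with $S$ attached to the piece containing $p$.

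The *height* of $S$ is $h(S)=w(p+S)$, where $p$ stands for a one-vertex instance. For feasible $I$, restriction of layouts gives
$$w(I+S)\ge\max\{w(I),h(S)\}\ge1.\tag{2}$$

Suppose $I$ is prime. A round with both ends in $I$ turns $I+S$ into $I^{xy}+S$. For the other rounds, Lemma 2.2 gives
$$w\big((I+S)^{xy}\big)=\begin{cases}\max\{w(S^{xr}),\,w(I^{py})\}&x\in S,\ y\in I,\\ \max\{w(I^{xp}),\,w(S^{ry})\}&x\in I,\ y\in S,\\ \max\{w(S^{xy}),\,w(I+R)\}&x,y\in S,\end{cases}\tag{3}$$
where $R$ is the piece of $S^{xy}$ containing $r$.

The *deadline* of $S$ is
$$\delta(S)=1+\min_{x\in S}\min\{w(S^{xr}),w(S^{rx})\}.$$
Lemma 2.3 and (3) give $h(S)\le\delta(S)$, and the choice $x=r$ gives $\delta(S)\le h(S)+1$. We call $S$ *open* if $\delta(S)=h(S)$, and *closed* otherwise.

Let $S$ be closed of height $k$. Some round lowers the width of $p+S$ to at most $k-1$. By (3), both ends of such a round lie in $S$. The corresponding branch $R$ is called a *remainder* of $S$. It has height at most $k-1$.

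The *signature* $\sigma(S)$ is a strictly decreasing sequence of positive integers. If $S$ is open, it is $(h(S))$. If $S$ is closed, it is $h(S)$ followed by the least signature of a remainder. Signatures are ordered lexicographically, a proper prefix being smaller. A remainder of least signature is *best*. A branch and its mirror have the same signature, and both height and deadline are nondecreasing functions of the signature.

**Lemma 2.4.** *Let $I$ be feasible and $\sigma(S)\le\sigma(S')$. If $w(I+S')\le k$, then $w(I+S)\le k$ or $w(I+\bar S)\le k$.*

*Proof.* We use induction on $k$, the case $k=0$ being vacuous by (2). By Lemma 2.2 we may assume that $I$ is prime. Take a round $(x,y)$ that lowers the width of $I+S'$ to at most $k-1$. It suffices to find such a round for $I+S$ or $I+\bar S$.

**Case 1: both ends are in $I$.** Apply the induction hypothesis to $I^{xy}$ and use the same round.

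**Case 2: exactly one end is in $S'$.** Say it is $x$; the other case is symmetric. By (3), $w(I^{py})\le k-1$ and $\delta(S)\le\delta(S')\le k$. After mirroring $S$ if necessary, some $z\in S$ has $w(S^{zr})\le k-1$. Use the round $(z,y)$.

**Case 3: both ends are in $S'$.** Let $R'$ be the resulting root piece of $S'$. By (2) and (3), $w(I)\le w(I+R')\le k-1$. If $\delta(S)\le k$, choose $z$ as in Case 2 and use the round $(z,p)$.

Otherwise $h(S)\le h(S')\le k<\delta(S)\le\delta(S')$, so both branches are closed of height $k$. Then $R'$ is a remainder of $S'$, and a best remainder $R$ of $S$ has $\sigma(R)\le\sigma(R')$. By induction, $I+R$ or $I+\bar R$ has width at most $k-1$. Use the round that produces $R$ from $S$, or $\bar R$ from $\bar S$. ∎

If $S$ has zero demand, as every tree branch does, then $S=\bar S$ and the two alternatives coincide.

### 2.4 Standard Trees

Let $M(k)$ be a star with $2k-1$ leaves, rooted at its center. It is open and has height $k$. Suppose two copies of $M(k)$ are attached to the same vertex of a prime instance $I$. By (2) and (3), the following holds.

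**Star property.** A round that leaves width at most $k-1$ has one end in each copy. The whole instance has width at most $k$ if and only if $w(I)\le k-1$.

For a strictly decreasing sequence $\tau=(t_1,\dots,t_j)$ of positive integers with $j\ge2$, obtain $M(\tau)$ by attaching two copies of $M(t_1)$ to the root of $M(t_2,\dots,t_j)$. By induction and the star property, $M(\tau)$ is closed of height $t_1$ and its only remainder is $M(t_2,\dots,t_j)$. Hence
$$\sigma(M(\tau))=\tau.$$

Stars also let us read off a signature. For $j\ge1$ and $k\ge t_1$, let $J(\tau,k)$ consist of a vertex $p$ with the following attached: one copy of $M(t_j)$, and two copies of $M(i)$ for each $i$ with $t_j<i\le k$ that does not occur in $\tau$.

**Lemma 2.5.** *For a branch $S$ attached at $p$, we have $w(J(\tau,k)+S)\le k$ if and only if $\sigma(S)\le\tau$.*

*Proof.* The tree $J(\tau,k)+M(\tau)$ is built from a single vertex by attaching one pair of copies of $M(i)$ for each $i=t_j,\dots,k$ in turn. By the star property its width is at most $k$. Since $J(\tau,k)$ is its own mirror, Lemma 2.4 gives the if-part.

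We prove the converse by induction on $k$. If $k>t_1$, the star property reduces it to the claim for $k-1$. Let $k=t_1$, so that $h(S)\le k$ by (2). If $\delta(S)\le k$, then $\sigma(S)\le(k)\le\tau$.

Otherwise $S$ is closed of height $k$. By (2) and (3), a round that leaves width at most $k-1$ has both ends in $S$. It yields a remainder $R$ with $w(J(\tau,k)+R)\le k-1$. Thus $J(\tau,k)$ has no attached copy of $M(k)$. So $j\ge2$, and $J(\tau,k)=J(\tau',k-1)$ for $\tau'=(t_2,\dots,t_j)$. By induction $\sigma(R)\le\tau'$, whence $\sigma(S)\le\tau$. ∎

If $h(S)\le k$, then $O(k^2)$ of these tests determine $\sigma(S)$. Indeed, suppose a prefix $\pi$ is known. If $\pi$ is nonempty and $\sigma(S)\le\pi$, the signature is complete. Otherwise its next entry is the least $t$ with $\sigma(S)\le(\pi,t,t-1,\dots,1)$. Each test adds a tree with $O(k^2)$ vertices. In particular, Yannakakis's algorithm yields the signature of a tree in polynomial time. Trying all rounds then yields a best remainder.

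## 3 Algorithm for Few Cycles

In this section we decide whether $w(I)\le k$ for a connected feasible instance of feedback edge number at most $c$.

### 3.1 Basic Idea

A *position* consists of a connected instance $(H,b)$, called its *core*, with any number of tree branches attached to its vertices. It is prime or feasible exactly when its core is. A *move at level $i$* has a *type* $(u,v)$, where $u$ and $v$ are core vertices. There are two kinds of moves.

- A *removal* of type $(u,v)$ adds one to $b(u)$ and subtracts one from $b(v)$. It deletes at most one branch at $u$ and at most one further branch at $v$. Each deleted branch must have deadline at most $i$.
- A *reduction* has type $(u,u)$. It replaces a closed branch of height $i$ at $u$ by one of its remainders.

A move is *crossing* if $u\ne v$.

**Lemma 3.1.** *Let $P$ be a position and $i\ge1$.*

1. *If a move at level $i$ takes $P$ to a position $P'$ with $w(P')\le i-1$, then $w(P)\le i$.*
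2. *If $P$ is prime and $w(P)\le i$, then such a move exists.*

*Proof.* For the first claim we exhibit a round with $w(P^{xy})\le i-1$. Consider a removal. If it deletes a branch $S$ at $u$, choose $x\in S$ with $w(S^{xr})\le i-1$, and otherwise let $x=u$. Choose $y$ symmetrically at $v$. Apply Lemma 2.1 to the first deleted branch, $P'$, and the second deleted branch, in this order.

For a reduction, take the round $(x,y)$ that defines the remainder. Apply Lemma 2.1 to the components left by deleting the edges of the path from $x$ to $y$. One is $P'$, and the others have width at most $i-1$. Neither argument needs $P$ to be feasible.

For the second claim, take the round given by Lemma 2.3. If its ends are not in a common branch, at most two applications of (3) give a suitable removal. Suppose both are in a branch $S$ at $u$. If $\delta(S)\le i$, delete $S$ by a removal of type $(u,u)$, which suffices by (2) and (3). Otherwise $S$ is closed of height $i$, and (3) gives a suitable reduction. ∎

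Now let $P$ be a prime instance that contains a cycle. Repeatedly deleting leaves produces a graph $H$ of minimum degree at least two. We regard $P$ as a position with core $H$.

A *play* of length $t\le k$ is a sequence of moves from $P$ at levels $k,k-1,\dots,k-t+1$. It is *winning* if its last position has width at most $k-t$. It *splits* if that position is not prime. By Lemma 3.1, every initial segment of a winning play is winning. A prime position with core $H$ has positive width, so the same lemma shows that $w(P)\le k$ if and only if some winning play splits.

After a split we can recurse on the pieces. The difficulty is that a play may be long and has many choices at each level. We will show that a suitable play can be described by $O(c^2)$ vertices and levels.

### 3.2 The Algorithm

The *greedy move* of type $(u,v)$ at level $i$ is defined as follows. If $u=v$ and a branch of greatest signature at $u$ is closed of height $i$, replace it by a best remainder. Otherwise perform the removal that deletes a branch of greatest signature at $u$ and then one at $v$, omitting a deletion if no branch is there. This removal is *illegal* if it would delete a branch of deadline greater than $i$.

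The *default type* at level $i$ is $(u,u)$, where $u$ is chosen as follows. If there is a closed branch of height $i$, then $u$ is its core vertex. Otherwise $u$ maximizes the second largest deadline among its branches. This value is zero for a vertex with fewer than two branches. All ties are broken by a fixed rule.

Let $q=264c^2$. A *plan* is a set of at most $2q+1$ disjoint intervals of $\{1,\dots,k\}$, each labeled with a type.

```
Function TEST(I, k)
1  For every piece P of I do
2     If P is a tree then
3        If cw(P) > k then return false;
4     else if RUN(P, k, π) is false for every plan π then
5        Return false;
6  Return true;

Function RUN(P, k, π)
1  While P is prime do
2     If k = 0 then return false;
3     If k lies in an interval of π then (u,v) := its label;
4     else (u,v) := the default type at level k;
5     If the greedy move of type (u,v) is illegal then return false;
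6     Apply that move to P;  k := k − 1;
7  Return TEST(P, k);
```

The position in Step 7 is feasible, because it is one move away from a prime position. Its core has at least two pieces. A proper connected subgraph of a connected graph of minimum degree at least two has smaller feedback edge number. Hence the recursion has depth at most $c$.

### 3.3 Correctness

We argue by induction on the feedback edge number. By Lemmas 2.2 and 3.1, an answer "true" is correct. For the converse, suppose $w(P)\le k$. Call a play *shortest* if it has minimum length among the winning plays that split. All its positions but the last are prime, and the last is feasible. We need a shortest play that follows a plan. We first bound its crossing moves, then make its moves greedy, and finally justify the default types.

A *hub* is a vertex of degree at least three in $H$. If $H$ is a cycle, we designate one vertex as its hub. The edges of $H$ are partitioned into *threads*: paths between hubs, possibly closed, with no hub in their interior. There are at most $2c$ hubs and $3c$ threads.

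Consider a prime position with demand $b$, and direct a thread. There is a flow $\varphi$ on the thread with $\partial\varphi=b$ at all interior vertices, unique up to an additive constant. The values of $\varphi$ on two edges differ by $|b(Z)|$, where $Z$ is the subpath between them. Since $d_H(Z)=2$, this difference is at most one. *Mark* one edge of minimum value and one of maximum value. The marked edges divide the interior vertices of the thread into at most three paths. These paths and the individual hubs are the *classes* of the position.

**Lemma 3.2.** *Let $A$ be a prime position with demand $b$. Let $\psi$ be a nonzero flow that uses only edges inside classes, and let $A'$ be $A$ with demand $b+2\partial\psi$. Then $A'$ is not prime, and $w(A')\le w(A)$.*

*Proof.* Call a thread *affected* if $\psi$ is nonzero on it. Direct each affected thread so that $\psi$ is positive on some edge. Choose the constant in $\varphi$ so that its minimum on the thread is $-1$. Its values are then $-1$ and $0$. Set $\varphi=0$ on all other edges, and let $\varphi'=\varphi+2\psi$.

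On an affected thread, $\varphi'$ is positive on some edge and equals $-1$ on the marked edge of minimum value. Also, $\varphi'$ vanishes only where both $\varphi$ and $\psi$ vanish. Let $D$ be the set of edges where $\varphi'\ne0$.

Deleting $D$ cuts each affected thread into segments. Each segment containing no hub, together with its branches, forms an *inner part*. All other vertices form the *main part*. Each affected thread has at least two edges in $D$, so $D$ is exactly the set of edges between parts. When the parts are contracted, each affected thread becomes a cycle through the main part, and $\varphi'$ has both signs along this cycle. Thus the parts can be ordered so that all flow goes forward.

We have $(b+2\partial\psi)-\partial\varphi'=b-\partial\varphi$. This demand vanishes on the inner parts, and therefore sums to zero on the main part. By Lemma 2.1, $A'$ is not prime, and it remains to show that each part, with this demand, has width at most $w(A)$.

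For the main part $Q_0$, apply (1) to $A$, $D$ and $\varphi$. The terms $g_e$ are nonnegative because $|\varphi|\le1$. The terms of the inner parts are nonnegative because their demand is zero. So $f_A(X)\ge f_{Q_0}(X\cap Q_0)$.

For an inner part $Q$, it suffices to find a routing of $A$ that uses no edge of $Q$, since then $f_A(X)\ge d_Q(X\cap Q)$. No routing uses an edge outside the core, so we may assume that the segment of $Q$ has an edge $e$. As $A$ is prime, it remains feasible when $e$ is deleted. Hence some routing avoids $e$. On the thread of $e$, this routing differs from $\varphi$ by a constant. The constant is zero because $\varphi(e)=0$, so the routing avoids the whole segment. ∎

**Lemma 3.3.** *A shortest play has at most $q$ crossing moves.*

*Proof.* Drop the last move. What remains is a winning play, and every winning play of this length ends in a prime position. We may *reverse* a crossing move, changing its type from $(u,v)$ to $(v,u)$ while deleting the same branches. The result is again a play, in which only demands have changed.

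Fix an optimal layout of the last position, and reverse every crossing move whose first vertex comes after its second in this layout. This does not increase the last position's function $f$ on any prefix, so the play is still winning. All its crossing moves now go forward in one linear order. Let $A$ be its last position, which is prime.

Form a digraph on the classes of $A$, with an arc from the class of $u$ to the class of $v$ for each crossing move $(u,v)$. We claim that it has no directed cycle, not even a loop. Otherwise there are moves $(u_1,v_1),\dots,(u_s,v_s)$ such that $v_i$ and $u_{i+1}$ lie in the same class, where indices are cyclic and the $s$ classes are distinct. Let $\psi$ send one unit from each $v_i$ to $u_{i+1}$ inside their class. The moves go forward, so $v_i\ne u_{i+1}$ for some $i$, and $\psi\ne0$. Reversing these $s$ moves adds $2\partial\psi$ to the final demand. By Lemma 3.2, the new play is winning and splits. It is shorter than a shortest play, a contradiction.

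There are at most $11c$ classes, and at most $12c$ edges of $H$ join different classes. The out-degree minus the in-degree of a class $Z$ is the change in $b(Z)$ during the play. Its absolute value is at most $2d_H(Z)$, because the first and last positions are prime. These absolute values sum to at most $48c$. The acyclic digraph therefore decomposes into at most $24c$ paths, each with fewer than $11c$ arcs. Including the dropped move, there are at most $264c^2$ crossing moves. ∎

**Lemma 3.4.** *Given a shortest play, the greedy moves of the same types are legal and form a shortest play.*

*Proof.* Write $A\preceq B$ if the positions have the same core and demand and, at each core vertex, the branches of $A$ can be matched to distinct branches of $B$ of at least the same signature. We show that the greedy position $A$ and the given position $B$ always satisfy $A\preceq B$. Consider the move at level $i$. By (2), the given move leaves only branches of height at most $i-1$.

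Suppose the given move is a removal. Then every branch of $B$, and hence of $A$, has deadline at most $i$. So the greedy move is a legal removal. Deleting the greatest signatures preserves $\preceq$.

Suppose the given move reduces a branch $S'$ at $u$. Then $S'$ has the greatest signature at $u$ in $B$. We may match it with the greatest branch $S$ at $u$ in $A$, if there is one. If $S$ is closed of height $i$, its best remainder has signature at most that of any remainder of $S'$. Otherwise all branches at $u$ in $A$ have deadline at most $i$, and the greedy move legally deletes $S$ if it exists. In both cases $\preceq$ is preserved.

The last positions have the same demand, so both are feasible and not prime. By (2) and repeated use of Lemma 2.4, the greedy one has no greater width. ∎

Choose a shortest play with as many crossing moves as possible. By Lemma 3.4 we may assume that all its moves are greedy.

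**Lemma 3.5.** *In this play, suppose the move at level $i$ has type $(u,u)$, and the next move of a different type has type $(v,v)$. Then $(u,u)$ is the default type at level $i$.*

*Proof.* A closed branch of height $i$ can neither be deleted at level $i$ nor survive that level unchanged. If there is one, it is unique and the move reduces it, so the claim holds. Assume there is none. The move is then a removal.

Let $j<i$ be the level of the move of type $(v,v)$. We claim that the removal deletes two branches of deadline greater than $j$. If not, then one of its two deletions is either omitted or can legally be postponed to level $j$. Change the types at levels $i$ and $j$ to $(u,v)$ and $(v,u)$, and distribute the work as follows.

- At $u$, postpone that deletion to level $j$ and keep the other at level $i$.
- If the old move at level $j$ was a removal, advance one of its deletions, if any, to level $i$.
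- If it was a reduction of a branch $T$, delete $T$ at level $i$ instead. This is legal because $\delta(T)=j+1\le i$. Later deletions of remainders of $T$ are omitted, and later reductions of them become removals that delete nothing.

The intervening moves touch only other branches at $u$, so we obtain a play. Its last position has the same demand as before and a subset of the branches. It is thus a shortest play with two more crossing moves, a contradiction.

So, before the move at level $i$, the second largest deadline at $u$ exceeds $j$. The branches at any other vertex remain unchanged until level $j$. At that point all heights are at most $j$, and at most one branch is closed of height $j$. Hence the second largest deadline at any other vertex is at most $j$. ∎

We can now write down a plan for the chosen play. Divide its noncrossing moves into maximal runs of consecutive moves of one type. Take one interval for each crossing move, one for each run that immediately precedes a crossing move, and one for a run that ends the play. By Lemma 3.3 there are at most $2q+1$ intervals. By Lemma 3.5 every other move has the default type. With this plan, RUN reproduces the play and returns true by induction.

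### 3.4 Implementation

Let the graph have $m$ edges. We only need $k\le m$, so there are $m^{O(c^2)}$ plans. Pieces are found by a maximum flow and a strong-components computation. Signatures and best remainders of trees are found as in §2.4. Moves never enlarge the graph, so RUN takes polynomial time apart from its recursive call. Each call of TEST makes $m^{O(c^2)}$ recursive calls, and the depth is at most $c$. Running TEST on $(G,0)$ for $k=0,\dots,m$ proves our first result.

**Theorem 3.6.** *For $c\ge1$, the cutwidth of a graph with $m$ edges and feedback edge number at most $c$ can be computed in $m^{O(c^3)}$ time.*

## 4 Algorithm for Many Cycles

The *2-edge-connected components* of $G$ are the components left when all bridges are deleted. We now assume only that each of them has feedback edge number at most $c$. The graph itself may have linearly many independent cycles.

### 4.1 The Algorithm

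The components and bridges form a tree. Root it at any component, and process the bridges of $G$ from the leaves upward.

```
Function CUTWIDTH(G)
1  For every original bridge e, in bottom-up order, do
2     S := the part of the current graph below e,
           rooted at the lower end of e;
3     Compute σ(S) by Lemma 2.5, using Theorem 3.6 for each test;
4     Replace S by M(σ(S));
5  Return the cutwidth of the current graph, using Theorem 3.6;
```

### 4.2 Correctness and Implementation

**Theorem 4.1.** *Suppose $G$ has $m$ edges and each of its 2-edge-connected components has feedback edge number at most $c$, where $c\ge1$. Then $\mathrm{cw}(G)$ can be computed in $m^{O(c^3)}$ time.*

*Proof.* In Step 2, $S$ is connected and has zero demand. It is therefore a branch equal to its own mirror, and so is $M(\sigma(S))$. Their signatures agree. Applying Lemma 2.4 in both directions shows that Step 4 preserves the cutwidth of the whole graph.

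By (2), every height encountered is consequently at most $m$. Each standard tree has $O(m^2)$ edges, so the current graph always has $O(m^3)$ edges. When $e$ is processed, $S$ consists of one original component with trees attached. The graphs tested in Step 3 thus have feedback edge number at most $c$, as does the graph in Step 5. In all we invoke Theorem 3.6 polynomially many times, on graphs of polynomial size. ∎

## 5 NP-completeness

Theorem 4.1 allows many cycles provided that bridges separate them into small groups. Separation by cut vertices is not enough.

**Theorem 5.1.** *Given $k$ and a graph $G$ obtained from a tree by replacing each edge with one, two or three parallel edges, it is NP-complete to decide whether $\mathrm{cw}(G)\le k$.*

Every 2-connected component of such a graph has feedback edge number at most two. Subdividing edges does not change cutwidth, so the problem is also NP-complete for simple graphs whose 2-connected components have at most five vertices.

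The reduction has two steps. The first produces a system of balance constraints in which each variable occurs at most three times. The second represents each variable by a bundle of parallel edges. Stars of decreasing size, a device also used in [9], force the rounds to visit the constraints in order. A bundle becomes saturated only if all occurrences of its variable receive the same sign. Balance constraints are also used in the reductions of [6]. The appendix contains the full proof.

## A Appendix

We prove Theorem 5.1. A layout is a certificate, so the problem is in NP.

### A.1 First Step

By Schaefer's dichotomy theorem [10], satisfiability is NP-complete for conjunctions of constraints "exactly two of these four variables are true," where a variable may be repeated within a constraint.

Replace a variable with $s$ occurrences by a sequence $x_1,y_1,x_2,\dots,y_{s-1},x_s$ of new variables. Require consecutive ones to differ, and use $x_i$ for the $i$-th occurrence. We obtain an equivalent system $C_1,\dots,C_N$. Each $C_j$ is a set of two or four distinct variables, exactly half of which must be true. Each variable $x$ lies in $a_x\in\{1,2,3\}$ of these sets.

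### A.2 Second Step

Put
$$k=1+\tfrac12\sum_j|C_j|,\qquad \ell_0=k+1,\qquad \ell_j=\ell_{j-1}-\tfrac12|C_j|.$$
Thus $\ell_N=2$. *Stage $j$* consists of the levels $\ell_{j-1}-1,\dots,\ell_j$.

The graph $G$ is a position with zero demand. Its core has a center $z$ and a vertex for each variable $x$, joined to $z$ by $a_x$ parallel edges. For every $j$ and every $x\in C_j$, attach a copy of $M(\ell_j)$ to $x$. Attach two copies of $M(1)$ to $z$. The graph has the required form and polynomial size.

**Lemma A.1.** *If the system is satisfiable, then $\mathrm{cw}(G)\le k$.*

*Proof.* In stage $j$, pair the true variables of $C_j$ with the false ones. For each pair $(u,v)$, with $u$ true, make a removal of type $(u,v)$ that deletes their copies of $M(\ell_j)$.

After stage $N$, each true variable $x$ has demand $a_x$, each false one has demand $-a_x$, and $z$ has demand zero. The pieces are the individual variables and a path formed by $z$ and its two branches. This position has width one, and Lemma 3.1 gives $\mathrm{cw}(G)\le k$. ∎

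**Lemma A.2.** *If $\mathrm{cw}(G)\le k$, then the system is satisfiable.*

*Proof.* At levels $k,\dots,2$, make a move given by Lemma 3.1 and then keep only the piece containing $z$. By Lemma 2.2, the position before level $i$ is prime and has width at most $i$.

A move of type $(u,v)$ *visits* $u$ with sign $+1$ and $v$ with sign $-1$. While a variable $x$ is in the piece of $z$, its demand is the signed sum of its visits. It leaves that piece exactly when the sum reaches $a_x$ or $-a_x$.

We claim that stage $j$ visits each variable of $C_j$ once and visits nothing else. Assume this for the earlier stages, and let $x\in C_j$ belong to $s$ of the sets $C_1,\dots,C_j$. If stage $j$ does not visit $x$, then $x$ has had only $s-1<a_x$ visits at the end of the stage. It is therefore still in the piece of $z$, and it retains one of its $s$ branches of height at least $\ell_j$. This contradicts (2), since the width is now at most $\ell_j-1$. The stage makes exactly $|C_j|$ visits, which proves the claim.

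In particular, $z$ still has both its branches before level 1. A move at level 1 that leaves width zero must delete both, so it has type $(z,z)$. It leaves the core prime and of width zero, so the core is the single vertex $z$. Every variable $x$ has thus left the piece of $z$ after exactly $a_x$ visits, and these visits all have the same sign.

Declare $x$ true if that sign is positive. Each stage makes equally many positive and negative visits, so every constraint is satisfied. ∎
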